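\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Lattice fields with a deep spectral zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider integer valued stationary fields on $\Z^d$ whose spectral measure
vanishes rapidly at the origin. For $d\ge2$, in contrast with the theorem of
Borichev, Sodin and Weiss for $d=1$, no rate of vanishing forces order: every
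rate is attained by a weakly mixing field of signs and by a mixing field of
integers. We also show that the critical depth for an absolutely continuous
spectrum is $\exp(-|\theta|^{-d})$, up to a logarithmic factor in the exponent,
and that beyond this depth the spectrum lives on Khintchine's singular vectors.
\end{abstract}

\maketitle

\section{Introduction}

A random configuration of spins or charges on a lattice is described by a
stationary family $X=(X_n)_{n\in\Z^d}$ of integer valued random variables with
$\E X_0^2<\infty$. We call such a family a \emph{field}. Its fluctuations are
encoded in the spectral measure $\rho$ on the torus $\T^d=(-\pi,\pi]^d$, defined
by
\[
\Cov(X_0,X_n)=\int_{\T^d}e^{in\cdot\theta}\,d\rho(\theta),\qquad n\in\Z^d.
\]
The smaller $\rho$ is near the origin, the more the large scale fluctuations are
suppressed. This is the subject of hyperuniformity, see \cite{Torquato}. In the
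extreme case where $\rho$ has a gap around the origin the field is called
stealthy.

For Gaussian variables any symmetric measure may occur as $\rho$. When the
values are discrete, suppression of fluctuations competes with disorder, and in
one dimension the outcome is well known. A process on $\Z$ with finitely many
values and a spectral gap is periodic, see \cite{BNS,BSW}. Borichev, Sodin and
Weiss \cite{BSW} showed that a gap is more than is needed: a sufficiently deep
exponential zero at one point already forces periodicity. The prediction problem
behind this result is studied further in \cite{BKS}.

For $d\ge2$ the statement has to be modified. If $\eps_k$, $k\in\Z^{d-1}$, are
independent fair signs, then
\begin{equation}\label{rows}
X_n=(-1)^{n_1}\eps_{(n_2,\dots,n_d)}
\end{equation}
has its spectrum on the hyperplane $\theta_1=\pi$, and it is periodic in one
direction only. This is a lattice version of the stacked sliders of \cite{ZST}.
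It has remained unclear what survives of the one-dimensional theory. Ghosh and
Lebowitz \cite{GL} proved that a gap implies maximal rigidity, and
Lachi\`eze-Rey \cite{LR} obtained periodicity under stronger assumptions on the
spectrum. Bj\"orklund \cite{Bjorklund} lists the classification on $\Z^d$ as
open even in the case of a gap. For a zero at one point there is the theorem of
Helson and Lowdenslager \cite{HL}: if the logarithm of the density of $\rho$ is
not integrable, then the field can be predicted from a half-space. This does not
by itself exclude mixing, or an absolutely continuous spectrum.

We are thus led to two questions about a zero at one point.
\begin{itemize}
\item The question of order. Does a deep enough zero force a period, as in
\eqref{rows}, or at least an eigenfunction of some translation?
\item The question of depth. How deep can the zero be if the spectral measure
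is absolutely continuous?
\end{itemize}

We need some definitions in order to state the answers.

\begin{definition}
A \emph{weight} is a continuous function $\vp:\T^d\to[1,\infty]$ which is
infinite exactly at the origin.
\end{definition}

A weight may grow arbitrarily fast, so the condition $\int\vp\,d\rho<\infty$
can express any prescribed rate of decay of $\rho\{|\theta|<r\}$ as $r\to0$.

\begin{definition}
Let $\tau^a$ denote the translation of configurations by $a\in\Z^d$. We say
that $\tau^a$ is \emph{weakly mixing} if it has no non-constant eigenfunction
which is square integrable with respect to the law of $X$. The field is
\emph{mixing} if $\Cov(F(X),G(\tau^nX))\to0$ as $|n|\to\infty$, for all square
integrable $F$ and $G$.
\end{definition}

The answer to the first question is negative, however deep the zero is.

\begin{theorem}\label{thm:mixing}
Let $d\ge2$ and let $\vp$ be any weight.
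\begin{enumerate}
\item[(a)] There is a field with values $\pm1$ and mean zero such that
$\int\vp\,d\rho<\infty$ and every translation $\tau^a$, $a\ne0$, is weakly
mixing.
\item[(b)] There is a mixing field such that $\int\vp\,d\rho<\infty$ and $X_0$
is distributed as the difference of two independent Poisson variables of mean
$1/2$.
\end{enumerate}
\end{theorem}

The answer to the second question is that the critical exponent equals the
dimension.

\begin{theorem}\label{thm:depth}
Let $d\ge1$.
\begin{enumerate}
\item[(a)] There is a constant $C_d$ with the following property. If the
spectral measure of a field satisfies
\begin{equation}\label{deep}
\int_{\T^d}\exp\bigl(K|\theta|^{-d}\bigr)\,d\rho(\theta)<\infty
\end{equation}
for some $K>0$, then it is carried by a set of Hausdorff dimension at most
$d-1+C_d/K$. In particular it is singular when $K>C_d$.
\item[(b)] Let $f\ge0$ be an even continuous function on $\T^d$ such that
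$\log f$ is integrable. There is a field with values in $\{-1,0,1\}$ and with
positive entropy whose spectral measure is absolutely continuous, with density
bounded by a constant multiple of $f$.
\end{enumerate}
\end{theorem}

Thus a non-constant field with absolutely continuous spectrum can have density
$O(\exp(-|\theta|^{-\beta}))$ for every $\beta<d$, and for no $\beta>d$. The
example \eqref{rows} shows that the dimension $d-1$ in (a) cannot be lowered.

We also explain where the difference between $d=1$ and $d\ge2$ comes from. If
\eqref{deep} holds for all $K$ and $\E X_0^4<\infty$, then $\rho$ is carried by
vectors which lie, at every scale, extremely close to a rational hyperplane. In
one dimension only the rational points have this property. In higher dimensions
there are others, discovered by Khintchine \cite{Khintchine}. His construction
moves alternately along different rational lines, and the proof of
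Theorem~\ref{thm:mixing} follows a similar pattern.

\medskip
\noindent{\bf Remark.} Two questions are left open. Part (b) of
Theorem~\ref{thm:depth} applies to
$f(\theta)=\exp(-|\theta|^{-d}\log^{-1-\eps}(2+1/|\theta|))$, and we do not
close the logarithmic gap between this example and part (a). We also do not
know whether the mixing field in Theorem~\ref{thm:mixing} can be chosen bounded.
\medskip

Section~\ref{sect:mixing} contains the proof of Theorem~\ref{thm:mixing}. The
two parts of Theorem~\ref{thm:depth} are proved in Sections~\ref{sect:nec} and
\ref{sect:suff}. The result on singular vectors is stated and proved in
Section~\ref{sect:singular}.

Throughout, $m$ is the normalized Lebesgue measure on $\T^d$, the vectors
$e_1,\dots,e_d$ form the standard basis, and $Q_L=\{0,\dots,L-1\}^d$. The
notation $a\lesssim b$ means that $a\le Cb$ with a constant $C$ that does not
depend on the scale under consideration.

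\section{Mixing fields}\label{sect:mixing}

It is enough to prove Theorem~\ref{thm:mixing} in the plane. Indeed, let $d>2$
and choose a continuous decreasing function $\Phi$ with
$\vp(\theta)\le\Phi(|\theta|)$. Take a planar field for the weight
$\Phi(|(\theta_1,\theta_2)|)$ and put independent copies of it on the planes
$\Z^2\times\{k\}$, $k\in\Z^{d-2}$. The new spectral measure is the product of
the planar one and Lebesgue measure, so it integrates $\vp$. A translation which
moves the planes is mixing, by independence. A non-zero translation which
preserves them is, in case (a), a product of weakly mixing transformations, and
hence it is weakly mixing. In case (b) it suffices to test mixing on products of
cylinder events over finitely many planes. Two such events are independent if
the shift is large across the planes. Otherwise the shift is large along the
planes, and we use mixing in each of them.

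From now on $d=2$. We say that $w\in\Z^2$ is an \emph{antiperiod} of a finite
measure $\rho$ if $\int\cos(w\cdot\theta)\,d\rho=-\rho(\T^2)$.

\begin{claim}\label{cl:cont}
Let $\rho_j\to\rho$ weakly. Then
$\int\vp\,d\rho\le\liminf\int\vp\,d\rho_j$. If the measures $\rho_j$ have a
common antiperiod, then $\int\vp\,d\rho_j\to\int\vp\,d\rho<\infty$.
\end{claim}

\begin{proof}
The first statement follows by truncating $\vp$. In the second, all the measures
are supported on the compact set $\{w\cdot\theta\in\pi+2\pi\Z\}$. This set does
not contain the origin, so $\vp$ is bounded and continuous on it.
\end{proof}

In both constructions each step keeps one antiperiod, which allows us to use
Claim~\ref{cl:cont}. The next step keeps a different one.

\medskip
\noindent{\it Fields of signs.} Call a field with values $\pm1$
\emph{admissible} if, for some odd $N$,
\[
X_{n+Ne_1}=X_{n+Ne_2}=-X_n,\qquad n\in\Z^2.
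\]
Such a field has mean zero. Fix $j\in\{1,2\}$, an odd number $M\ge3$ and an odd
multiple $T$ of $N$. Let $X^{(i)}$, $i\in\Z/M\Z$, be independent copies of $X$,
and let $s$ be uniform in $\{0,\dots,MT-1\}$ and independent of them. We
\emph{cut} $X$ in the coordinate $j$ by setting
\[
Y_n=X_n^{(\iota(n))},\qquad
\iota(n)=\Bigl\lfloor\frac{n_j+s}{T}\Bigr\rfloor \bmod M .
\]
Write $B_R=\{n:|n|_\infty\le R\}$. Distances between laws are measured in total
variation.

\begin{claim}\label{cl:cut}
The field $Y$ is admissible and has the following properties.
\begin{enumerate}
\item[(i)] The laws of $Y|_{B_R}$ and $X|_{B_R}$ differ by at most $2R/T$.
\item[(ii)] If $a\in\Z^2$ and $0<|a_j|<M$, then the joint law of $Y|_{B_R}$ and
$Y|_{B_R+Ta}$ differs by at most $2R/T$ from that of two independent copies of
$X|_{B_R}$.
\item[(iii)] $\int\vp\,d\rho_Y\to\int\vp\,d\rho_X$ as $T\to\infty$.
\end{enumerate}
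\end{claim}

\begin{proof}
The family $\iota(n)$ is stationary, and hence so is $Y$. Since $MT$ is an odd
multiple of $N$, the field $Y$ changes sign under the translations by $MTe_j$
and by $Ne_{3-j}$. It is therefore admissible, with $MT$ in place of $N$.

With probability at least $1-2R/T$ the function $\iota$ is constant on $B_R$.
It is then constant on $B_R+Ta$ too, with a different value, because
$\iota(n+Ta)=\iota(n)+a_j$. This gives (i) and (ii). By (i), $\rho_Y\to\rho_X$
weakly. All the measures $\rho_Y$ have the antiperiod $Ne_{3-j}$, so (iii)
follows from Claim~\ref{cl:cont}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}\,(a)]
Start with $X^0_n=\eps(-1)^{n_1+n_2}$, where $\eps$ is a fair sign, and with
$R_1=1$. For $k\ge1$ obtain $X^k$ by cutting $X^{k-1}$ in the coordinate
$j\equiv k\pmod2$, with $M=2k+1$ and $T=T_k$. We choose $T_k\ge2^{k+1}R_k$ so
large that the integral of $\vp$ increases by at most $2^{-k}$, and we put
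$R_{k+1}=R_k+kT_k$.

By (i) the laws of $X^k$ converge. The limit $X$ is a field of signs with mean
zero, and its law on $B_{R_k}$ differs from that of $X^{k-1}$ by at most
$2^{1-k}$. Claim~\ref{cl:cont} gives $\int\vp\,d\rho<\infty$.

Let $a\ne0$, choose $j$ with $a_j\ne0$, and let $k\to\infty$ with
$k\equiv j\pmod 2$. For $k\ge|a|_\infty$ both $B_{R_k}$ and $B_{R_k}+T_ka$ lie in
$B_{R_{k+1}}$. By (ii), the joint law of the restrictions of $X$ to these two
squares is within $O(2^{-k})$ of the product of its marginals. Hence
\[
\E\,F(\tau^{T_ka}X)\overline{F(X)}\to|\E F(X)|^2
\]
for each $F$ depending on finitely many coordinates, and by approximation for
each square integrable $F$. If $F$ is an eigenfunction of $\tau^a$, the
left-hand side has modulus $\E|F(X)|^2$. Thus $F$ is constant.
\end{proof}

\noindent{\it Poisson fields.} The fields just constructed are almost periodic
at some scales. To obtain mixing we superpose many independent components and
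let only one of them be periodic at each scale.

Let $\nu$ be a translation invariant measure on a countable family of non-empty
subsets of $\Z^2$. Put
\[
p_\nu(n)=\nu\{A:\ 0\in A,\ n\in A\},
\]
and suppose that the \emph{mass} $p_\nu(0)$ is finite. Take a Poisson process of
sets $A$ with intensity $\nu$, give them independent fair signs $\eps_A$
(a repeated set receives a new sign each time), and define
\[
X^\nu_n=(-1)^{n_1}\sum_A\eps_A\mathbf 1_A(n).
\]
This field is stationary, because the signs are symmetric. The variable
$X_0^\nu$ is the difference of two independent Poisson variables of mean
$p_\nu(0)/2$, and
\[
\Cov(X^\nu_0,X^\nu_n)=(-1)^{n_1}p_\nu(n).
\]
So the spectral measure $\rho_\nu$ depends linearly on $\nu$. If all the sets
are invariant under a vector $w$ with $w_1$ odd, then $w$ is an antiperiod of
$\rho_\nu$. The next statement is a form of the classical mixing criterion for
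infinitely divisible processes, see \cite{Maruyama}.

\begin{claim}\label{cl:poisson}
Let $F$ and $G$ be bounded by $1$ and depend only on the coordinates in the
finite sets $B$ and $B'$ respectively. Then
\[
|\Cov(F(X^\nu),G(X^\nu))|\le6\sum_{b\in B,\ b'\in B'}p_\nu(b'-b).
\]
\end{claim}

\begin{proof}
Denote the sum by $\delta$. Discard the sets of the Poisson process which meet
both $B$ and $B'$. The two restrictions of the field become independent, and the
probability that anything is discarded is at most $\delta$. Each of $\E FG$,
$\E F$ and $\E G$ changes by at most $2\delta$.
\end{proof}

\begin{definition}
A non-empty set $A\subset\Z^2$ is a \emph{band of slope} $a\in\Z$ if
$n_2-an_1$ is bounded on $A$ and $A+N(1,a)=A$ for some odd $N$. A measure $\nu$
as above is \emph{elementary of slope} $a$ if it is carried by the translates
of finitely many bands of slope $a$.
\end{definition}

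For such a measure $p_\nu$ vanishes outside a strip parallel to $(1,a)$, and
$\int\vp\,d\rho_\nu<\infty$. The main point is that the slope can be changed at
an arbitrarily small cost.

\begin{lemma}\label{lem:turn}
Let $\nu$ be elementary, and let $b\in\Z$, $R>0$ and $\eps>0$. There is an
elementary measure $\nu'$ of slope $b$, with the same mass as $\nu$, such that
\[
p_{\nu'}(n)\le p_\nu(n)\quad\text{for }|n|\le R,\qquad
\int\vp\,d\rho_{\nu'}\le\int\vp\,d\rho_\nu+\eps .
\]
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:mixing}\,(b)]
We construct measures $\nu_k$ of mass one. Each is a finite sum of elementary
components with distinct slopes, and $\nu_1$ is the counting measure on the
horizontal lines. Write $p_k=p_{\nu_k}$, and let $c_k$ be the largest mass of a
component of $\nu_k$. Strips with distinct slopes have bounded intersections.
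Hence there is $R_k\ge R_{k-1}+1$, where $R_0=0$, such that
\[
p_k(n)\le c_k\quad\text{for }|n|>R_k .
\]
To obtain $\nu_{k+1}$, split a component of mass $c_k$ into two equal halves.
Keep one half, and replace the other by the measure given by
Lemma~\ref{lem:turn}, with a slope not used before, $R=R_k$ and $\eps=2^{-k}$.

Then $c_k\to0$, and the integrals $\int\vp\,d\rho_{\nu_k}$ are bounded. We have
$p_{k+1}(n)\le p_k(n)$ for $|n|\le R_k$, and $p_{k+1}\le p_k+c_k/2$ everywhere.
Therefore
\begin{equation}\label{decay}
p_i(n)\le p_{k+1}(n)\le\tfrac32c_k\qquad\text{if }i>k,\quad R_k<|n|\le R_{k+1}.
\end{equation}

The fields $X^{\nu_k}$ have the same one-point distribution. A subsequence thus
converges in law to a field $X$ with this distribution, and the covariances
converge as well. Claim~\ref{cl:cont} gives $\int\vp\,d\rho<\infty$. The
inequality of Claim~\ref{cl:poisson} passes to the limit, with
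$|\Cov(X_0,X_n)|$ in place of $p_\nu(n)$. This quantity tends to zero as
$|n|\to\infty$, by \eqref{decay}. Hence $X$ is mixing.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:turn}]
By linearity we may assume that
\[
\nu=\sum_{g\in\Z^2/\Z w}\delta_{A+g},
\]
where $A$ is a band of slope $a$, invariant under $w=N(1,a)$ with $N$ odd. Then
$p_\nu(n)$ is the number of points $x\in A$, counted modulo $w$, for which
$x+n\in A$.

First we make the band doubly periodic. Let $M$ be odd and so large that the
sets $A+kMe_2$, $k\in\Z$, are at mutual distances greater than $R$. Their union
$C$ is invariant under the lattice $\Gamma=\Z w+\Z Me_2$. Put
\[
\mu=\sum_{g\in\Z^2/\Gamma}\delta_{C+g}.
\]
Now $p_\mu(n)$ is the number of points $x\in A$, modulo $w$, for which
$x+n\in C$. So $p_\mu(n)=p_\nu(n)$ for $|n|\le R$, and the same holds for any
fixed $n$ once $M$ is large. Thus $\rho_\mu\to\rho_\nu$ weakly as $M\to\infty$.
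These measures have the common antiperiod $w$. By Claim~\ref{cl:cont} we can fix
$M$ so that $\int\vp\,d\rho_\mu\le\int\vp\,d\rho_\nu+\eps/2$.

Next we cut in the new direction. For a positive integer $T$ let
$\Sigma_s=\{n:\ s\le n_2-bn_1<s+T\}$ and put
\[
\nu'=\frac1T\sum_{g\in\Z^2/\Gamma}\ \sum_{s\in\Z}\delta_{(C+g)\cap\Sigma_s},
\]
omitting empty sets. This measure is translation invariant, and it is carried by
the translates of the finitely many sets with $s=0$. The lattice $\Gamma$ has the
odd index $NM$, so it contains $w'=NM(1,b)$. Hence these sets are bands of slope
$b$, invariant under $w'$. Counting the strips which contain both $0$ and $n$,
we find
\[
p_{\nu'}(n)=p_\mu(n)\Bigl(1-\frac{|n_2-bn_1|}{T}\Bigr)_+ .
\]
This proves the statements about the mass and about $p_{\nu'}$. It also shows
that $\rho_{\nu'}\to\rho_\mu$ weakly as $T\to\infty$. The antiperiod $w'$ does
not depend on $T$, so Claim~\ref{cl:cont} applies again and completes the proof.
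\end{proof}

\section{Critical depth. Necessity.}\label{sect:nec}

Let $X$ be a field satisfying \eqref{deep}. We may assume that $\E X_0=0$.
Indeed, the field $X_{n+e_1}-X_n$ has mean zero and spectral measure
$|e^{i\theta_1}-1|^2\rho$. If this measure is carried by a set $E$, then $\rho$
is carried by $E\cup\{\theta_1=0\}$.

For a polynomial $P(z)=\sum P_nz^n$ in $d$ variables we write
\[
(PX)_j=\sum_nP_nX_{j+n},
\]
and we regard $P$ as a function on $\T^d$. If the coefficients are integers,
then so is $(PX)_0$, and
\begin{equation}\label{cheb}
\Prob\{(PX)_0\ne0\}\le\E(PX)_0^2=\int|P|^2\,d\rho .
\end{equation}
We will find integer polynomials for which the right-hand side is very small.
They confine the field, with high probability, to a subspace of small dimension.
The use of Minkowski's theorem to produce small integer polynomials goes back to
Hilbert and to Fekete \cite{Fekete}.

\begin{lemma}\label{lem:mink}
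Let $k$ be a trigonometric polynomial of degree at most $\ell\ge1$ in each
variable, and let $L=4\ell$. There is a non-zero polynomial $P$ with integer
coefficients and exponents in $Q_L$ such that
\[
\int|P|^2d\rho\le L^d\int(1+|k|^2)\,d\rho\ \cdot\
\exp\Bigl(-2^{-d}\int\log(1+|k|^2)\,dm\Bigr).
\]
\end{lemma}

\begin{proof}
Put $N=L^d$ and $f=1+|k|^2$. Let $G$ be the Gram matrix of the exponentials
$e^{in\cdot\theta}$, $n\in Q_L$, in $L^2(\rho)$. It is real and positive
semidefinite. The cube $Q'=\{\ell,\dots,3\ell-1\}^d$ has $N'=2^{-d}N$ points, and
multiplication by $k$ defines an operator $A:\C^{Q'}\to\C^{Q_L}$. We have
\[
\tr G(I+AA^*)=N\rho(\T^d)+N'\int|k|^2d\rho\le N\int f\,d\rho .
\]
The eigenvalues of $G(I+AA^*)$ are non-negative, so the inequality between the
arithmetic and geometric means gives
\[
\det G\cdot\det(I+A^*A)=\det G\cdot\det(I+AA^*)\le\Bigl(\int f\,d\rho\Bigr)^N .
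\]
Let $q_1,\dots,q_{N'}$ be orthonormal eigenvectors of $I+A^*A$, viewed as
trigonometric polynomials. The eigenvalues are $\int f|q_i|^2dm$, and
$\sum_i|q_i|^2=N'$ at each point. By Jensen's inequality,
\[
\log\det(I+A^*A)\ge\sum_i\int|q_i|^2\log f\,dm=N'\int\log f\,dm .
\]
Thus $N(\det G)^{1/N}$ does not exceed the bound in the statement.

Suppose that $\det G>0$. The ellipsoid
$\{x\in\R^N:\langle Gx,x\rangle\le N(\det G)^{1/N}\}$ has the volume of a ball
of radius $\sqrt N$, which is at least $2^N$. By Minkowski's theorem it contains
a non-zero integer point. If $\det G=0$, we apply this to $G+tI$ with a
sufficiently small $t>0$.
\end{proof}

\begin{cor}\label{cor:small}
There is $\gamma\in(0,1]$, depending only on $d$, with the following property.
If \eqref{deep} holds with $K\ge2$, then for every large $L$ there is a non-zero
polynomial $P$ with integer coefficients and exponents in $Q_L$ such that
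\[
\Prob\{(PX)_0\ne0\}\le L^{d-\gamma K}.
\]
\end{cor}

\begin{proof}
The function $\psi(\theta)=\prod_i\cos^2(\theta_i/2)$ has degree one in each
variable. It satisfies $\psi\le e^{-|\theta|^2/4}$ on $\T^d$, and
$\psi\ge e^{-|\theta|^2}$ for $|\theta|\le1$. Let $\kappa=\lfloor K/2\rfloor$, so
that $\kappa\ge K/4$, and put
\[
k=\sum_{j=1}^Jk_j,\qquad k_j=\exp(\kappa2^{jd})\,\psi^{4\kappa2^{j(d+2)}} .
\]
Since $\log k_j\le\kappa2^{jd}(1-4^j|\theta|^2)\le\kappa|\theta|^{-d}$, the
hypothesis gives $\int(1+k^2)\,d\rho\lesssim J^2$. On the other hand
$\log k_j\ge\frac34\kappa2^{jd}$ on the shell $2^{-j-3}<|\theta|\le2^{-j-2}$.
These shells are disjoint, so
\[
\int\log(1+k^2)\,dm\ge c\,KJ,\qquad c=c(d)>0 .
\]
The degree of $k$ is $\ell=4\kappa2^{J(d+2)}$. Take the largest $J$ with
$4\ell\le L$. Then $J\sim\log L/((d+2)\log2)$ as $L\to\infty$, and the result
follows from Lemma~\ref{lem:mink} and \eqref{cheb}.
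\end{proof}

Next we pass from a linear relation to a statement about the spectrum. Let
$P\ne0$ have exponents in $Q_L$, let $R\ge L$, and put
\[
V=\{x\in\C^{Q_R}:\ (Px)_j=0\text{ for all }j\in Q_{R-L+1}\}.
\]
The polynomials $z^jP$ are linearly independent, so
\begin{equation}\label{dim}
\dim V=R^d-(R-L+1)^d\le dLR^{d-1}.
\end{equation}

\begin{lemma}\label{lem:local}
There is a trigonometric polynomial $F$ of degree less than $R$ in each variable,
depending only on $P$ and $R$, such that $0\le F\le1$, $\int F\,dm\le dL/R$, and
every field $X$ of mean zero satisfies
\[
\int(1-F)\,d\rho\le\max_{n\in Q_R}\E\,(X_n^2\mathbf 1_\Omega)
\]
for an event $\Omega$ with $\Prob(\Omega)\le R^d\,\Prob\{(PX)_0\ne0\}$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $V$, let
$u_\theta=(e^{in\cdot\theta})_{n\in Q_R}$, and put
$F(\theta)=R^{-d}\|\Pi u_\theta\|^2$. Then $0\le F\le1$ and
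$\int F\,dm=R^{-d}\dim V$. The vector $x=X|_{Q_R}$ has covariance matrix
$\int u_\theta u_\theta^*\,d\rho$, and hence
\[
\int(1-F)\,d\rho=R^{-d}\,\E\|x-\Pi x\|^2 .
\]
It remains to take $\Omega=\{x\notin V\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}\,(a)]
Put $C_d=2d/\gamma$ and $B=K/C_d$. We may assume that $B>1$, since otherwise
there is nothing to prove. Apply Lemma~\ref{lem:local} to the polynomial from
Corollary~\ref{cor:small}, with $R=\lceil L^B\rceil$. Then
\[
\Prob(\Omega)\lesssim L^{dB+d-\gamma K}=L^{d(1-B)}\to0 .
\]
The variables $X_n^2$ are integrable and identically distributed, so
$\int(1-F)\,d\rho\to0$. Consequently the sets $Z_L=\{F\ge1/2\}$ satisfy
$\rho(\T^d\setminus Z_L)\to0$.

By Bernstein's inequality the partial derivatives of $F$ are bounded by $R$.
Thus $F\ge1/4$ on the cube of half-side $r=1/(4dR)$ about any point of $Z_L$.
Since $\int F\,dm\le dL/R$, a maximal disjoint family of such cubes has
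$\lesssim LR^{d-1}$ members, and the doubled cubes cover $Z_L$. If
$s>d-1+1/B$, the sum of the $s$-th powers of their diameters tends to zero as
$L\to\infty$.

Choose $L_i\to\infty$ with $\sum_i\rho(\T^d\setminus Z_{L_i})<\infty$. Then
$\rho$ is carried by $\bigcup_j\bigcap_{i\ge j}Z_{L_i}$, and this set has
$s$-dimensional Hausdorff measure zero for every such $s$.
\end{proof}

\section{Critical depth. Sufficiency.}\label{sect:suff}

We now prove Theorem~\ref{thm:depth}\,(b). The idea is to take the difference of
two arrays of signs which look the same through a noisy filter. It is a
probabilistic form of the pigeonhole argument of Bloch and P\'olya \cite{BP}. We
use the basic properties of the entropy $H$ and the mutual information $I$, see
\cite{CT}.

Since $\log f$ is integrable, there is $C$ such that $g=\min(1,Cf)$ satisfies
\[
\int\log(1/g)\,dm<\log2 .
\]
For $0<\delta<1$ let $g_\delta=\max(g,\delta)$. Let $m_L$ be the uniform
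probability measure on the subgroup of $\T^d$ dual to $(\Z/L\Z)^d$. The function
$\log g_\delta$ is continuous, so for all large $L$
\begin{equation}\label{budget}
\int\log(1/g_\delta)\,dm_L\le\log2 .
\end{equation}

\medskip
\noindent{\it A periodic field.} Put $N=L^d$, and let $A$ be the convolution
operator on $(\Z/L\Z)^d$ with multiplier $(1/g_\delta-1)^{1/2}$. It is real and
symmetric, because $g_\delta$ is even. Let $\xi$ be an array of independent fair
signs on this group, let $\zeta$ be an independent standard Gaussian array, and
put $Y=A\xi+\zeta$. Given $Y$, draw $\xi'$ from the conditional law of $\xi$,
independently of $\xi$. Then
\[
X=(\xi-\xi')/2,
\]
extended periodically to $\Z^d$, is a field of mean zero with values in
$\{-1,0,1\}$.

\begin{claim}\label{cl:replica}
The spectral measure of $X$ is at most $\frac12g_\delta m_L$. If $l$ divides
$L$, then the entropy of the restriction of $X$ to $Q_l$ is at least
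$\frac12l^d\log2$.
\end{claim}

\begin{proof}
The covariance matrix of $X$ is half that of $\xi-\E(\xi\mid Y)$. Conditional
expectation minimizes the mean square error. So the latter matrix is dominated
by the covariance matrix of $\xi-A(I+A^2)^{-1}Y$, which equals $(I+A^2)^{-1}$
and has multiplier $g_\delta$. This gives the first statement.

The Gaussian law has the largest differential entropy among laws with a given
covariance. Together with \eqref{budget} this yields
\[
I(\xi;Y)\le\tfrac12\log\det(I+A^2)\le\tfrac12N\log2 .
\]
Therefore the entropy of $X$ on one period satisfies
\[
H(X)\ge H(X\mid\xi,Y)=H(\xi'\mid Y)=N\log2-I(\xi;Y)\ge\tfrac12N\log2 .
\]
A period is the union of $(L/l)^d$ translates of $Q_l$. The second statement now
follows from stationarity and the subadditivity of entropy.
\end{proof}

\noindent{\it Passage to the limit.} Let $\delta\to0$, and let $L\to\infty$
through factorials, fast enough for \eqref{budget} to hold. A subsequence of the
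periodic fields converges in law. We have $g_\delta\to g$ uniformly and
$m_L\to m$ weakly. By Claim~\ref{cl:replica}, the limit field has spectral
measure at most $\frac12gm\le\frac C2fm$, and entropy at least $\frac12\log2$ per
site. This completes the proof of Theorem~\ref{thm:depth}. \qed

\section{Singular vectors}\label{sect:singular}

Let $\cS$ be the set of $\theta\in\T^d$ with the following property: for every
$B>0$ and \emph{all} sufficiently large $H$ there is $v\in\Z^d$ such that
\[
0<|v|\le H,\qquad\dist(v\cdot\theta,2\pi\Z)\le H^{-B}.
\]
It contains the rational hyperplanes $\{v\cdot\theta\in2\pi\Z\}$, $v\ne0$. For
$d=1$ it contains nothing else, as one sees from continued fractions. For $d\ge2$
it contains points lying on none of these hyperplanes, see \cite{Khintchine}.

\begin{theorem}\label{thm:singular}
Let $X$ be a field with $\E X_0^4<\infty$ which satisfies \eqref{deep} for every
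$K$. Then $\rho$ is carried by $\cS$.
\end{theorem}

Since $\{\theta_1=0\}\subset\cS$, we may again assume that $\E X_0=0$. The plan
is to show that all the fields $(X_{pn})_n$, with $p$ a prime in a long range,
satisfy one and the same linear relation with high probability. We need first a
relation with small coefficients.

\begin{claim}\label{cl:siegel}
For every $A>0$ and all large $L$ there is a non-zero polynomial $S$, with
coefficients in $\{-1,0,1\}$ and exponents in $Q_{L^2}$, such that
$\Prob\{(SX)_0\ne0\}\le L^{-A}$.
\end{claim}

\begin{proof}
Put $R=L^2$ and $D=L^{A+2d+1}$. Corollary~\ref{cor:small}, with $K$ large, gives
$P$ with $\Prob\{(PX)_0\ne0\}\le1/D$. Let $W$ be the set of integer vectors in the
corresponding space $V$ whose entries are bounded by $D$ in modulus. By
Chebyshev's inequality, for large $L$,
\[
\Prob\{X|_{Q_R}\notin W\}\le R^d\bigl(D^{-1}+D^{-2}\E X_0^2\bigr)\le L^{-A}.
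\]
Choose $x^1,\dots,x^r\in W$ forming a basis of the span of $W$. By \eqref{dim},
$r\le dL^{2d-1}$. The map $y\mapsto(\langle y,x^i\rangle)_{i\le r}$ takes at most
$(2R^dD+1)^r$ values on $\{0,1\}^{Q_R}$. For large $L$ this is less than
$2^{L^{2d}}$, so two vectors have the same image. Their difference is orthogonal
to $W$, and we take it as the vector of coefficients of $S$.
\end{proof}

The next step is a probabilistic version of the dilation argument of Kari and
Szabados \cite{KS}. Fix $B\ge11d$ and put $M=L^B$. Let $S$ be given by
Claim~\ref{cl:siegel} with $A=(d+2)B$, and write $X^{(p)}_n=X_{pn}$.

\begin{claim}\label{cl:dilate}
For every prime $p\in(M,2M]$ we have
\[
\Prob\{(SX^{(p)})_0\ne0\}\lesssim L^{4d}M^{-2}.
\]
\end{claim}

\begin{proof}
The polynomials $S(z)^p$ and $S(z_1^p,\dots,z_d^p)$ are congruent modulo $p$.
Hence $(SX^{(p)})_0\equiv(S^pX)_0\pmod p$. The number $(S^pX)_0$ is a linear
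combination of the numbers $(SX)_j$, $j\in Q_{pL^2}$. These all vanish outside an
event of probability $(2ML^2)^dL^{-A}\lesssim L^{2d}M^{-2}$. If they vanish and
$(SX^{(p)})_0\ne0$, then $|(SX^{(p)})_0|\ge p$. Since $S$ has at most $L^{2d}$
terms, this has probability at most $L^{4d}M^{-2}\,\E X_0^2$.
\end{proof}

We will use Vinogradov's estimate in the following form, see
\cite[Ch.~25]{Davenport}. Here $\Lambda$ is the von Mangoldt function.

\smallskip
{\em If $|\alpha-a/q|\le q^{-2}$ with $a$ and $q$ coprime, then}
\[
\Bigl|\sum_{n\le M}\Lambda(n)e^{2\pi in\alpha}\Bigr|\lesssim
\bigl(Mq^{-1/2}+M^{4/5}+(Mq)^{1/2}\bigr)\log^4M .
\]

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
Apply Lemma~\ref{lem:local} to $S$, with $L^2$ in place of $L$ and with
$R=4dL^2$. We obtain a polynomial $F$ with $\int F\,dm\le1/4$. The spectral
measure of $X^{(p)}$ is the image of $\rho$ under $\theta\mapsto p\theta$.
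Claim~\ref{cl:dilate} and the Cauchy--Schwarz inequality therefore give
\[
\int\bigl(1-F(p\theta)\bigr)\,d\rho(\theta)\lesssim
\bigl(R^dL^{4d}M^{-2}\,\E X_0^4\bigr)^{1/2}\lesssim L^{3d-B}
\]
for every prime $p\in(M,2M]$. Denote by $\langle\,\cdot\,\rangle$ the average over
these primes with weights $\log p$. The last bound is summable in $L$. Hence, for
$\rho$-almost every $\theta$,
\[
\langle F(p\theta)\rangle\ge1/2\qquad\text{for all large }L .
\]

Fix such $\theta$ and $L$. The polynomial $F$ has at most $(2R)^d$ Fourier
coefficients, and all of them are bounded in modulus by $\int F\,dm\le1/4$. So
there is $k\in\Z^d$ with $0<|k|_\infty<R$ and
\[
|\langle e^{ipk\cdot\theta}\rangle|\ge(2R)^{-d}.
\]
Put $\alpha=k\cdot\theta/2\pi$. By Dirichlet's theorem there are coprime $a$ and
$q$ with $1\le q\le M^{1/2}$ and $|q\alpha-a|\le M^{-1/2}$. The total weight of
our primes is comparable to $M$, and the higher prime powers contribute
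$O(M^{1/2}\log M)$ to the sums of $\Lambda$. Thus Vinogradov's estimate gives
\[
L^{-2d}\lesssim\bigl(q^{-1/2}+M^{-1/5}\bigr)\log^4M .
\]
Since $B\ge11d$, the second term is negligible, and $q\lesssim L^{4d}\log^8L$.
For large $L$ the vector $v=qk$ then satisfies
\[
0<|v|\le L^{4d+3},\qquad\dist(v\cdot\theta,2\pi\Z)\le2\pi L^{-B/2}.
\]
Given a large $H$, we take $L=\lfloor H^{1/(4d+3)}\rfloor$. Letting $B$ run
through the integers, we conclude that $\theta\in\cS$ for $\rho$-almost every
$\theta$.
\end{proof}

We end with two consequences. For $d=1$ the spectral measure in
Theorem~\ref{thm:singular} is discrete, so neither part of
Theorem~\ref{thm:mixing} holds on the line. For $d\ge2$, consider the fields of
Theorem~\ref{thm:mixing} with a weight $\vp\ge\exp(|\theta|^{-d-1})$. Every
non-zero translation is ergodic, so their spectral measures give no mass to any
rational hyperplane. By Theorem~\ref{thm:singular} these measures are carried
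entirely by the totally irrational singular vectors of Khintchine.

\end{document}
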